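# A short proof of Rothstein's formulae for the Airy and Bessel Baker functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rothstein expressed the higher-rank Airy and Bessel Baker functions of a point of the adelic Grassmannian through its Calogero–Moser pair. We derive both formulae from one lemma and one line of algebra. The proof applies directly to every pair, diagonalizable or not. We also correct a transposition in the original statement.

## 1. Previous work and what is new

Wilson introduced the adelic Grassmannian $Gr^{ad}$ in [W1] and parametrized it by Calogero–Moser pairs $(P,Q)$ in [W2]. Bispectral algebras and involutions of higher rank were constructed by Kasman and Rothstein [KR] in the Airy case, and by Bakalov, Horozov and Yakimov [BHY] in the Airy and Bessel cases. Rothstein [R, Theorems 2.2 and 3.2] found closed formulae for the corresponding Baker functions in terms of $(P,Q)$. The involutions can be read off from these formulae.

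To my knowledge, [R] contains the only earlier proof. It restricts to $Q$ with distinct eigenvalues and uses Wilson's explicit coordinates there. It then rewrites the defining conditions with a matrix connection, expands in partial fractions, and solves an $rn\times rn$ block system. This is done once for Airy and again for Bessel. The reduction to distinct eigenvalues is asserted without proof. It requires continuity in $(P,Q)$ of a function defined by conditions whose form changes when eigenvalues collide.

The new contribution is a proof that needs none of these steps.

- The Lemma in §3 shows that $h-w(z-Q)^{-1}u$ satisfies the conditions defining a point of $Gr^{ad}$ whenever $u'-Pu\equiv hv$ modulo $z-Q$. Its proof never computes those conditions.
- A divided difference supplies such a $u$, for Airy and Bessel at once (§4).

The proof of the formulae uses only the definitions, linear algebra and elementary facts about linear differential equations.

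Several ideas come from elsewhere. The congruence in the Lemma is the cocycle equation of the noncommutative ADHM complex [KKO]; see [BaGK] and [T] for its relation to infinite Grassmannians. Conditions satisfied by resolvent-type wave functions are constructed from generalized eigenspaces in [BeGK]. The coefficients of the divided difference already appear in [R]. The arguments for uniqueness and bispectrality are the standard ones of [KR, R], included for completeness.

## 2. Statement

### Points of $Gr^{ad}$

Let $c_1,\dots,c_N$ be linearly independent functionals, where $c_i$ is a finite linear combination of derivatives evaluated at a point $\lambda_i\in\mathbb C$. The $\lambda_i$ need not be distinct. Put $q(z)=\prod_i(z-\lambda_i)$. The points of $Gr^{ad}$ are the spaces
$$W=q^{-1}\{p\in\mathbb C[z]: c_1(p)=\dots=c_N(p)=0\}.$$
The Baker function $\psi_W(x,z)$ is defined by requiring that $e^{-xz}q\psi_W$ be a monic polynomial of degree $N$ in $z$, and that $c_i(q\psi_W)=0$ for all $i$.

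A *Calogero–Moser pair* consists of $n\times n$ matrices with
$$[Q,P]=I-vw, \tag{1}$$
where $v$ is a column and $w$ is a row. (In [R] the commutator is written $[P,Q]$; see §6.) By definition, $W$ *corresponds to* $(P,Q)$ if
$$\psi_W(x,z)=e^{xz}\det\big(I-(z-Q)^{-1}(x-P)^{-1}\big).$$
We do not assume $N=n$. With $X=x-P$ and $Z=z-Q$, relation (1) reads $ZX-I=XZ-vw$. The determinant therefore equals $\det(XZ-vw)/\det(XZ)$, so
$$\psi_W(x,z)=e^{xz}\big(1-w(z-Q)^{-1}(x-P)^{-1}v\big). \tag{2}$$

### The two cases

Fix a monic polynomial $\rho(t)=t^r-\sum_{i<r}a_it^i$ with $r\ge1$. Define $\rho_j$ by
$$\frac{\rho(s)-\rho(t)}{s-t}=\sum_{j=0}^{r-1}s^j\rho_j(t),
\qquad\text{that is,}\qquad
\rho_j(t)=t^{r-1-j}-\sum_{i=j+1}^{r-1}a_it^{i-1-j}. \tag{3}$$
We use the following notation.

| | Airy | Bessel |
|---|---|---|
| $\theta_z=\sigma(z)\partial_z$ | $\partial_z$ | $rz\partial_z$ |
| $b(x,z)$ | $x+z$ | $xz$ |
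| $L$ | $\rho(\theta_x)-x$ | $x^{-1}\rho(\theta_x)$ |
| $T=\sigma(Q)P$ | $P$ | $rQP$ |
| $S$ | $\rho(T)-Q$ | $Q^{-1}\rho(T)$ |
| $\kappa$ | $1$ | $r$ |

In the Bessel case our $x$ and $z$ are the $r$-th powers of Rothstein's variables, so that $\theta_x$ is his $D$ and $L$ is his Bessel operator. As in [R], in this case $Q$ is invertible, the $\lambda_i$ are nonzero, and we work locally in the region $xz\ne0$.

Let $F(x,z)=f(b(x,z))$, where $f$ runs over the $r$-dimensional space of local solutions of $\rho(\theta_s)f=sf$. In both cases
$$\theta_x^jF=\theta_z^jF=:\theta^jF,\qquad \rho(\theta)F=bF,\qquad LF=zF. \tag{4}$$

The *Baker vector* $k_W=(k_0,\dots,k_{r-1})$ consists of rational functions of $(x,z)$. Writing $\Psi_F=\sum_jk_j\,\theta^jF$, it is defined by three properties [R, §§2–3]:

- **(B1)** Each $qk_j$ is a polynomial in $z$.
- **(B2)** $c_i(q\Psi_F)=0$ for all $i$ and all $F$.
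- **(B3)** $k_j\to\delta_{0j}$ as $z\to\infty$.

**Theorem.** *Let $W$ correspond to $(P,Q)$. In both cases, (B1)–(B3) have exactly one solution, namely*
$$k_j(x,z)=\delta_{0j}-\kappa\,w\,(z-Q)^{-1}\rho_j(T)\,(x-S)^{-1}v. \tag{5}$$

## 3. The lemma

Fix $\lambda\in\mathbb C$, and let $\mathcal O$ be the ring of holomorphic germs at $z=\lambda$. For columns in $\mathcal O^n$, the symbol $\equiv$ denotes congruence modulo $(z-Q)\mathcal O^n$.

Call a meromorphic germ $\phi$ *admissible* if $q\phi\in\mathcal O$ and $c_i(q\phi)=0$ whenever $\lambda_i=\lambda$. By definition, $\psi_W(y,\cdot)$ is admissible for generic $y$.

**Lemma.** *If $h\in\mathcal O$ and $u\in\mathcal O^n$ satisfy $u'-Pu\equiv hv$, then $h-w(z-Q)^{-1}u$ is admissible.*

*Proof.* Admissibility is a set of equations $\gamma(\phi)=0$, where each $\gamma$ is a finite linear combination of Laurent coefficients at $\lambda$. Fix one such $\gamma$, and apply it to rows entrywise. Define a row $\ell(y)$ by the first equation below. The second then follows from (2) and $\gamma(\psi_W(y,\cdot))=0$:
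$$\gamma\big(e^{yz}w(z-Q)^{-1}\big)=\ell(y)\,(y-P),\qquad \gamma(e^{yz})=\ell(y)\,v. \tag{6}$$
Differentiate the first equation in $y$, using $z(z-Q)^{-1}=I+(z-Q)^{-1}Q$. By (6) and (1),
$$\ell'(y)\,(y-P)=\ell(y)\big(vw+(y-P)Q-I\big)=\ell(y)\,Q\,(y-P).$$
Hence
$$\ell'=\ell Q. \tag{7}$$

By its definition, $\ell(y)=e^{\lambda y}\pi(y)$ with $\pi$ rational. By (7), $\ell$ has no poles, so $\pi$ is a row of polynomials. For $g\in\mathcal O^n$ put $\Lambda(g)=(\pi(\partial_z)g)(\lambda)$. Thus $\Lambda(e^{yz}\eta)=\ell(y)\eta$ for every constant column $\eta$.

We claim that, for all $g\in\mathcal O^n$ and $h\in\mathcal O$,
$$\gamma\big(w(z-Q)^{-1}g\big)=\Lambda(g'-Pg),\qquad \gamma(h)=\Lambda(hv),\qquad \Lambda\big((z-Q)g\big)=0 .$$
For $g=e^{yz}\eta$ and $h=e^{yz}$ these are exactly (6) and (7). Each identity is linear and involves only a finite jet at $\lambda$. The jets of exponentials span all finite jets, by the Vandermonde determinant, so the claim follows.

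For the given $h$ and $u$ we now have
$$\gamma\big(h-w(z-Q)^{-1}u\big)=\Lambda(hv-u'+Pu)=0.\qquad\blacksquare$$

## 4. Proof of the Theorem

**Formula (5) satisfies (B1)–(B3).** Property (B3) is clear. Fix $x$ outside the spectrum of $S$, and fix any $\lambda$. In the Bessel case take both nonzero. Put
$$\xi=\kappa(x-S)^{-1}v,\qquad u=\sum_j(\theta^jF)\,\rho_j(T)\,\xi .$$
For the vector (5) we have $\Psi_F=F-w(z-Q)^{-1}u$.

The matrix $b(x,Q)-\rho(T)$ equals $x-S$ in the Airy case and $Q(x-S)$ in the Bessel case. In both cases it sends $\xi$ to $\sigma(Q)v$. Using $zg\equiv Qg$ together with (3) and (4), we get
$$\sigma(Q)(u'-Pu)\equiv(\theta_z-T)u=\big(\rho(\theta_z)-\rho(T)\big)F\xi\equiv\big(b(x,Q)-\rho(T)\big)F\xi=\sigma(Q)\,Fv .$$
Since $\sigma(Q)$ is invertible and commutes with $z-Q$, it can be cancelled. So $u'-Pu\equiv Fv$, and $\Psi_F$ is admissible by the Lemma. This gives (B2).

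It also shows that $\sum_j(qk_j)\,\theta^jF$ is holomorphic at $\lambda$ for every $F$. For a basis $F_1,\dots,F_r$, the Wronskian matrix $(\theta^jF_a)$ is invertible at $\lambda$, so each $qk_j$ is holomorphic there. At the excluded Bessel point $z=0$, formula (5) is regular because $Q$ is invertible. Thus $qk_j$ is a rational function of $z$ with no finite poles, which is (B1).

**Uniqueness.** Let $V$ be the span of the functions $c_i(F)$, for $x$ in a small disc. Differentiating $LF=zF$ gives
$$(L-\lambda)\,\partial_z^mF(x,\lambda)=m\,\partial_z^{m-1}F(x,\lambda).$$
As $\lambda$ runs over the distinct $\lambda_i$, the functions $\partial_z^mF_a(x,\lambda)/m!$ therefore form Jordan chains of $L$ starting from linearly independent eigenfunctions. So they are linearly independent, and $\dim V=rN$.

Given any solution of (B1)–(B3), write $qk_j=\sum_mk_{jm}(x)z^m$ and set
$$K=\sum_{j,m}k_{jm}(x)\,\theta_x^jL^m,\qquad\text{so that}\qquad KF=q\Psi_F .$$
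By (B3), $K-L^N$ has order less than $rN$. By (B2), $K$ kills $V$. The difference of two such operators has order less than $\dim V$ and kills $V$, so it is zero. Finally, $K$ determines the $k_{jm}$, because the operators $\theta_x^jL^m$ have distinct orders $j+rm$. $\blacksquare$

*Remark.* In the Bessel case, invertibility of $Q$ already allows us to take all $\lambda_i\neq0$. Indeed, at $\lambda=0$ the congruence in the Lemma is then vacuous, so every holomorphic germ is admissible. If $m$ of the $\lambda_i$ are zero, the corresponding $m$ independent conditions therefore kill $z^m\mathcal O$. They say exactly that $z^m$ divides $p$, and this factor cancels against $q$.

## 5. The bispectral involutions

We now recover [R, Corollaries 2.3 and 3.3]. Write ${}^t$ for transposition. Define $\beta(P,Q)=(\hat P,\hat Q)$ by
$$\hat Q=S^t,\qquad \hat P=P^t\ \ \text{(Airy)},\qquad \hat P=(QPS^{-1})^t\ \ \text{(Bessel)}.$$
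As in [R], the Bessel map is defined where $Q$ and $S$ are invertible. To regard $\beta$ as a map on $Gr^{ad}$, we use Wilson's theorem [W2]: the correspondence of §2 is a bijection between $Gr^{ad}$ and the conjugacy classes of Calogero–Moser pairs of all sizes.

**Corollary.** *The map $\beta$ is an involution, and $k_W(z,x)=k_{\beta(W)}(x,z)$. For $W$ in its domain, the functions $\Psi_F$ are bispectral.*

*Proof.* We have $[\hat P^t,S]=[Q,P]$. This is immediate for Airy. For Bessel it follows from $S(QP)S^{-1}=Q^{-1}(QP)Q=PQ$. Transposing gives $[\hat Q,\hat P]=I-w^tv^t$.

The table gives $\hat T=T^t$ and then $\hat S=Q^t$. So $\beta$ acts by
$$(Q,S,T,v,w)\longmapsto(S^t,Q^t,T^t,w^t,v^t).$$
This is an involution, since $Q$ and $T$ determine $P$. Transposing the scalar (5) gives the stated symmetry.

Now let $p$ be a polynomial with $pW\subset W$, for example any multiple of a high power of $q$. Each functional $c_i(p\,\cdot)$ vanishes on $qW$, so it is a combination of the $c_j$ with $\lambda_j=\lambda_i$. Hence $p(L)c_i(F)=c_i(pF)\in V$.

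Thus $Kp(L)$ kills $V=\ker K$. Right division gives $Kp(L)=M_pK$ for a differential operator $M_p$ in $x$. Applying this to $F$ gives $M_p\Psi_F=p(z)\Psi_F$.

The functions $\theta^jF$ are symmetric in $x$ and $z$. So the same construction for $\beta(W)$ gives differential operators in $z$ that have the $\Psi_F$ as eigenfunctions, with nonconstant polynomial eigenvalues in $x$. $\blacksquare$

## 6. The order of the commutator

Formula (5) is the formula printed in [R], with $v=w_1$, $w=w_2^t$ and $S=\hat Q^t$. However, [R] assumes $[P,Q]=I-vw$ in place of (1).

The map $(P,Q)\mapsto(P^t,Q^t)$ exchanges the two conventions and preserves Wilson's determinant, so both describe the same points $W$. In the convention of [R], formula (5) must be applied to $(P^t,Q^t,w^t,v^t)$. The discrepancy arises in the linear system in [R]. Its off-diagonal coefficients $-1/(\lambda_i-\lambda_l)$ are the entries of $P^t$, but are then recorded as those of $P$.

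The correction is necessary. Take the Airy case with $\rho(t)=t^2$, and let $W=z^{-1}\{p:p''(0)=0\}$. Then $\psi_W=e^{xz}(1-2/(xz))$. In convention (1), this corresponds to
$$P=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad Q=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad v=\begin{pmatrix}0\\2\end{pmatrix},\qquad w=\begin{pmatrix}0&1\end{pmatrix}.$$
Formula (5) gives $k_0=1+2/(x^2z)$ and $k_1=-2/(xz)$. Property (B2) reads $2f'+2f''/x^2-2f'''/x=0$, which holds when $f''=xf$. The transposed pair satisfies the convention of [R] with the same $v$ and $w$. Inserting it into (5) gives $k_0=1-2/(xz^2)$, which violates (B1).

The involutions themselves are unaffected, because $\beta$ commutes with simultaneous transposition. This is clear for Airy. For Bessel it follows from $S=\rho(rPQ)Q^{-1}$ and $QPS^{-1}=S^{-1}PQ$. So the Corollary holds in either convention.

## References

- **[BaGK]** V. Baranovsky, V. Ginzburg, A. Kuznetsov, *Wilson's Grassmannian and a noncommutative quadric*, Int. Math. Res. Not. 2003, no. 21, 1155–1197.
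- **[BeGK]** M. Bergvelt, M. Gekhtman, A. Kasman, *Spin Calogero particles and bispectral solutions of the matrix KP hierarchy*, arXiv:0806.2613.
- **[BHY]** B. Bakalov, E. Horozov, M. Yakimov, *Bispectral algebras of commuting ordinary differential operators*, Comm. Math. Phys. 190 (1997); arXiv:q-alg/9602011.
- **[KKO]** A. Kapustin, A. Kuznetsov, D. Orlov, *Noncommutative instantons and twistor transform*, Comm. Math. Phys. 221 (2001).
- **[KR]** A. Kasman, M. Rothstein, *Bispectral Darboux transformations: the generalized Airy case*, Physica D 102 (1997); arXiv:q-alg/9606018.
- **[R]** M. Rothstein, *Calogero–Moser pairs and the Airy and Bessel bispectral involutions*, arXiv:q-alg/9611027. All references above are to this version. See also *The Bispectral Problem*, CRM Proc. Lecture Notes 14, AMS, 1998.
- **[T]** S. Tamagni, *A scattering transform for noncommutative instantons*, arXiv:2601.07949.
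- **[W1]** G. Wilson, *Bispectral commutative ordinary differential operators*, J. Reine Angew. Math. 442 (1993), 177–204.
- **[W2]** G. Wilson, *Collisions of Calogero–Moser particles and an adelic Grassmannian*, Invent. Math. 133 (1998), 1–41.
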